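# Markov models for image generation: large deviations of the whole backward trajectory for Gibbs populations and exponentially large training sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For discrete generative Markov models started from pure noise at a finite time $T$, we prove a large deviation principle, with respect to the number $N$ of pixels, for the empirical field of the whole backward trajectory. The initial condition is either a population of images or a quenched training set of $e^{\alpha N}$ images drawn from it. The populations include finite sets of images, mean-field models, and finite-range Gibbs measures in any dimension and at any temperature. The rate function is the sum of a noise cost, a bridge cost and a selection cost. We deduce (i) the exact exponent of the cloning probability and a sharp collapse criterion at finite horizon, (ii) a closed form for the microcanonical Curie-Weiss model, and (iii) the loss of the magnetization of two-dimensional Ising data for every finite horizon.

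## I. Introduction

A generative Markov model reverses a dynamics that turns images into noise. In practice the reversed dynamics is started from pure noise at a finite time $T$, and not from the true forward distribution. When the number $N$ of pixels is large, these two distributions are typically exponentially far apart. Even the typical generated image is then a large deviation of the forward process. Biases of this kind are observed in practice [2], and the support of the data can be recovered although its weights are not [3].

Monthus [1] computed the large deviations of the overlap and of the magnetization for the forward spin dynamics. She then treated the backward dynamics for one image, for two images and for the microcanonical Curie-Weiss model, where the answer was left as an optimization problem. Each calculation concerns one or two global variables at one time.

Exponentially large training sets have been studied through the random energy model [4,5]. Following [6], Biroli, Bonnaire, de Bortoli and Mézard [7] identified a collapse transition, after which the trajectory is committed to one training image. Takahashi, Takahashi and Kabashima [8] obtained the collapse time for mixtures of independent spins. Hunt, Kamb and Ganguli [9] derived a general information-theoretic criterion, and Paul [10] located the Yang-Lee zeros of the transition. To our knowledge, these works concern typical configurations of the forward marginals, and do not give the large deviations of the process actually generated from noise.

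Our goal is a single rate function for this process, covering all times, all local observables, any number of colours, interacting pixels and quenched training sets. Two ingredients come from earlier work. Conditional large deviations of empirical fields go back to Comets [11] and Seppäläinen [12]. The uniform lower bound on a random partition function through doubly exponential estimates is used by Merhav [13] for random codes. We prove the versions that we need.

Section II introduces the models and Section III states the general results. They are applied to the initial conditions of [1] in Section IV, to training sets with independent pixels in Section V, and to the Ising model in Section VI. Section VII contains our conclusions, and the longer proofs are in the Appendices.

## II. Generative Markov models and their initial conditions

In this section, we fix the notation and the class of initial conditions.

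### A. Forward and backward-generative trajectories

The $N=L^d$ pixels form the torus $(\mathbb Z/L\mathbb Z)^d$ and take values in a finite set of colours. They evolve independently with a Markov matrix $W(x'|x)>0$ of steady state $p_*$. Let $P_*$ be the product of the $p_*$, and let $F_\sigma(\omega)$ be the probability of the forward trajectory $\omega=(S(0),\dots,S(T))$ started at the image $\sigma$. The horizon $T\ge1$ is fixed.

Let $P_t$ be the forward distribution for the initial condition $P^{ini}$. The exact backward dynamics started from $P_*$ produces the trajectory probabilities [1]

$$
\mathcal P^{Gene}(\omega)=\frac{1}{Z_T(S(T))}\sum_\sigma P^{ini}(\sigma)F_\sigma(\omega), \tag{1}
$$

where, for $t\geq1$,

$$
Z_t(S)=\frac{P_t(S)}{P_*(S)}=\sum_\sigma P^{ini}(\sigma)e^{Ng_t(\sigma,S)},\qquad g_t(\sigma,S)=\frac1N\sum_n\ln\frac{W^t(S_n|\sigma_n)}{p_*(S_n)}. \tag{2}
$$

The spin model of [1] has $W^t(x'|x)=(1+\lambda^txx')/2$ with $0<\lambda<1$. Then $g_t=\mu_tq-\ln\cosh\mu_t$, where $q=\frac1N\sum_n\sigma_nS_n$ is the overlap and $\tanh\mu_t=\lambda^t$.

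### B. Empirical fields

To allow for fixed patterns, each pixel carries a deterministic label $\xi_n$ from a finite set. The empirical field $\mathcal L(x)$ of a configuration or trajectory $x$ is the law of the periodic field $(\xi,x)$ seen from a uniformly chosen pixel. It belongs to the compact space of stationary laws on $\mathbb Z^d$, with the weak topology. Magnetizations, overlaps and local correlations are continuous affine functions of it.

We assume that the empirical field of the labels converges. A stationary law is *admissible* if its label marginal is this limit. Marginals always retain the labels. We write $\gamma_\sigma,\gamma_S$ for the marginals of a law $\gamma$ of $(\sigma,S)$, and $\Gamma_t,\Gamma_{0t}$ for those of a law $\Gamma$ of trajectories. The entropy per pixel, conditional on the labels, is denoted by $s(\cdot)$.

### C. Populations of images

A *population* is a sequence of laws $P$ on images for which there is a lower semicontinuous function $U$ on admissible laws, with values in $[0,\infty]$, such that for every admissible $\nu$:

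- **(H1)** For $u<U(\nu)$, there is a neighbourhood $V$ of $\nu$ such that, for large $N$, $P(\sigma)\le e^{-Nu}$ whenever $\mathcal L(\sigma)\in V$.
- **(H2)** For $u>U(\nu)$ and $\delta>0$, there is a neighbourhood $V$ of $\nu$ such that, for large $N$, every $\sigma$ with $\mathcal L(\sigma)\in V$ differs in at most $\delta N$ pixels from some $\sigma'$ with $P(\sigma')\ge e^{-Nu}$.

The following examples satisfy these conditions.

1. Finitely many images with fixed weights. The images serve as labels. One has $U=0$ on laws where $\sigma$ coincides with one of them, and $U=\infty$ elsewhere.
2. The uniform law on spin images with magnetization per pixel tending to $m_F$. One has $U=h(m_F)$ if $m(\nu)=m_F$, and $U=\infty$ otherwise. Here $h(m)$ is the entropy of a spin of mean $m$.
3. Any law $P(\sigma)\propto e^{-NE(\mathcal L(\sigma))+o(N)}$ with $E$ continuous. Lemma 1 below gives $U=E+\max(s-E)$. This covers all finite-range Gibbs measures, the canonical Curie-Weiss model, and the Hopfield model with finitely many patterns.
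4. Finite mixtures of populations with fixed weights, for which $U$ is the minimum of their functions $U$.

We define

$$
I_0(\nu)=U(\nu)-s(\nu),\qquad R(\gamma)=U(\gamma_\sigma)-s(\gamma)+s(\gamma_S). \tag{3}
$$

By Lemma 2 below, $I_0$ is the rate function of an image drawn from $P$, and $R$ is the rate function of its joint statistics with a fixed $S$. The difference $R(\gamma)-I_0(\gamma_\sigma)\ge0$ is the mutual information per pixel of $\sigma$ and $S$, given the labels.

### D. Training sets

For $0<\alpha<\infty$, we take $P^{ini}=\frac1K\sum_{a=1}^K\delta_{\sigma^a}$, where the $K=e^{\alpha N+o(N)}$ images are independent with law $P$. The value $\alpha=\infty$ stands for $P^{ini}=P$.

A finite $\alpha$ is *regular* if every admissible $\gamma$ with $R(\gamma)=\alpha$ is a limit of laws $\gamma'$ with $\gamma'_S=\gamma_S$ and $R(\gamma')<\alpha$. Taking $S$ constant gives the same property for $I_0$. By convention $\alpha=\infty$ is regular.

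**Proposition 1.**

(a) If $U$ is the minimum of finitely many convex lower semicontinuous functions $U_j$, every $\alpha$ other than the numbers $\min(U_j-s)$ is regular.

(b) If $U$ depends only on the colour frequencies given the label, all but countably many $\alpha$ are regular.

The proof is in Appendix A. By (a), every $\alpha>0$ is regular for examples 1 and 2, for finite-range Gibbs measures, and for their finite mixtures. Part (b) covers the canonical Curie-Weiss and Hopfield models.

## III. Large deviations of the backward-generative trajectories

In this section, $P$ is any population and $\alpha$ is regular. The proofs are in Appendices B and C.

### A. Rate function for the whole trajectory

For an admissible law $\eta$ of $S$, define

$$
\Phi_t(\eta)=\max\{g_t(\gamma)-R(\gamma):\ \gamma_S=\eta,\ R(\gamma)\le\alpha\}. \tag{4}
$$

This is the typical value of $\frac1N\ln Z_t(S)$ when $\mathcal L(S)$ is close to $\eta$. The constraint discards the types of images that are absent from the training set. For an admissible law $\Gamma$ of trajectories, define

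$$
\begin{aligned}
\mathcal I^{noise}&=-\mathbb E_\Gamma\ln p_*(S_0(T))-s(\Gamma_T),\\
\mathcal I^{bridge}&=-\mathbb E_\Gamma\ln\frac{\prod_{t=1}^TW(S_0(t)|S_0(t-1))}{W^T(S_0(T)|S_0(0))}-s(\Gamma)+s(\Gamma_{0T}),\\
\mathcal I^{select}&=R(\Gamma_{0T})+\max\{\Phi_T(\Gamma_T)-g_T(\Gamma_{0T}),\,-\alpha\},
\end{aligned} \tag{5}
$$

where $S_0(t)$ is the pixel at the origin.

**Theorem 1.** For almost every sequence of training sets, $\mathcal L(\omega)$ satisfies under $\mathcal P^{Gene}$ the large deviation principle with speed $N$ and deterministic rate function

$$
\boxed{\ \mathcal I(\Gamma)=\mathcal I^{noise}(\Gamma)+\mathcal I^{bridge}(\Gamma)+\mathcal I^{select}(\Gamma)\ } \tag{6}
$$

if $\Gamma$ is admissible and $I_0(\Gamma_0)\le\alpha$, and $\mathcal I(\Gamma)=\infty$ otherwise.

The first two terms are relative entropies per pixel, and the third is non-negative by (4). We call $\Gamma$ *typical* if $\mathcal I(\Gamma)=0$. This holds exactly when:

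- $S(T)$ is pure noise, independent of the labels;
- $\Gamma_{0T}$ is a maximizer in (4);
- given their endpoints, the pixels follow independent bridges.

### B. Cloning probability and collapse transition

Given $S(t)=S$, the backward dynamics ends on the training image of index $a$ with probability

$$
\pi_t(a|S)=\frac{e^{Ng_t(\sigma^a,S)}}{KZ_t(S)}. \tag{7}
$$

Repeated images are distinguished by their indices. As in [7,8], duplicate the trajectory at time $t$ and continue the two copies independently. They end on the same index with probability $C_t=\mathbb E^{Gene}[\pi_t(a|S(t))]$, where $a$ is the index reached by the first copy. Put

$$
\Delta_t(\Gamma)=\alpha+\Phi_t(\Gamma_t)-g_t(\Gamma_{0t}),\qquad \Delta_t^+=\max(\Delta_t,0).
$$

**Theorem 2.** Let $\alpha<\infty$ and $1\le t\le T$. Almost surely,

$$
\lim_{N\to\infty}-\frac1N\ln C_t=\min_\Gamma\big[\mathcal I(\Gamma)+\Delta_t^+(\Gamma)\big]. \tag{8}
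$$

If $R(\Gamma_{0t})<\alpha$ for every typical $\Gamma$, then $C_t$ is exponentially small in $N$. If $R(\Gamma_{0t})>\alpha$ for every typical $\Gamma$, then $1-C_t$ is exponentially small.

### C. Discussion

The collapse criterion can be written as

$$
\text{mutual information per pixel of }S(0)\text{ and }S(t)\;=\;\alpha-I_0(\Gamma_0).
$$

It differs from the criteria of [7–9] in two ways. The information is evaluated along the generated process. Moreover $\alpha$ is reduced by $I_0(\Gamma_0)$, because a finite horizon can restrict the output to an exponentially small part of the training set.

From now on we consider the spin model. We write $D(a\|b)$ for the relative entropy between spins of means $a$ and $b$, and $i(a)=D(a\|0)$.

## IV. Analysis of the backward dynamics for finite sets of images and for the Curie-Weiss model

In this section, we return to the initial conditions of [1], with $\alpha=\infty$.

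### A. Finitely many images

Here $R=0$ wherever it is finite. Let $q_b$ be the overlap of $S(T)$ with image $b$. A trajectory ending on image $a$ has

$$
\mathcal I^{select}=\mu_T\big(\max_bq_b-q_a\big).
$$

This term vanishes for a single image. Equation (6) thus extends the one-image and two-image calculations of [1] to whole trajectories and to any finite number of images.

### B. Reduction to the magnetization

Take the population with fixed magnetization $a\in(-1,1)$, and put $\ell=\lambda^T$. Then $\Phi_T(\eta)$ depends only on $y=m(\eta)$ and equals

$$
\varphi_{a,\ell}(y)=\min_{|\kappa|<1}\Big[D(a\|\kappa)+\frac{1+y}2\ln(1+\kappa\ell)+\frac{1-y}2\ln(1-\kappa\ell)\Big]. \tag{9}
$$

Indeed, add the multiplier $(\operatorname{artanh}\kappa)(m(\gamma_\sigma)-a)$ in (4). The Gibbs inequality bounds (4) by the bracket. Equality holds when, given $S$, the $\sigma_n$ are independent with means $f_\ell(S_n)$, where

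$$
f_\tau(x)=\frac{\kappa+\tau x}{1+\kappa\tau x}, \tag{10}
$$

and $\kappa$ is chosen so that the magnetization is $a$. At $y=0$, this value $\kappa(a,\ell)$ is the root in $(-1,1)$ of

$$
a=\frac{\kappa(1-\ell^2)}{1-\kappa^2\ell^2}. \tag{11}
$$

The forward rate function of [1] is $I_t^{[a]}=i-\varphi_{a,\lambda^t}$. For the initial magnetization $m_F$, Theorem 1 in the form (C1) shows that the generated magnetization at time $t$ has rate function $I_t^{[m_F]}(m)+J_t(m)$, where

$$
J_t(m)=\min_y\big[i(y)+I^{[m]}_{T-t}(y)-I_T^{[m_F]}(y)\big]. \tag{12}
$$

The last two terms appear with the opposite signs in the asymptotic formulas of [1, Sec. VI C]. The signs in (12) agree with the exact finite-$N$ expression given there.

### C. Closed form

Let $0<m_F<1$, $0<t<T$, $r=\lambda^{T-t}$, and

$$
\hat m_t(\kappa)=\kappa\lambda^t\,\frac{1-r^2}{1-\kappa^2\ell^2}. \tag{13}
$$

**Proposition 2.** One has

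$$
J_t(m)=\min_{|\kappa|<1}\Big[D(m_F\|\kappa)+\ln(1-\kappa^2\ell^2)-\frac{1+m}2\ln(1-\kappa\ell r)-\frac{1-m}2\ln(1+\kappa\ell r)\Big]. \tag{14}
$$

Suppose now that $\ell^2<1/2$. The minimizer is then the unique root of

$$
m=-\kappa\ell r+\frac{1-\kappa^2\ell^2r^2}{\ell r}\Big[\frac{2\kappa\ell^2}{1-\kappa^2\ell^2}-\frac{\kappa-m_F}{1-\kappa^2}\Big], \tag{15}
$$

so (14) and (15) parametrize $J_t$ by elementary functions. For the microcanonical Curie-Weiss ensemble, with magnetizations $\pm m_F$, the generated rate function is

$$
I_t^{[m_F]}(|m|)+\begin{cases}J_t(|m|),&|m|\ge m_c,\\[2pt] I_{T-t}^{[|m|]}(0)-I_T^{[m_F]}(0),&|m|\le m_c,\end{cases} \tag{16}
$$

where $m_c=\hat m_t(\kappa(m_F,\ell))$. It vanishes at $\pm m_c$, and its second derivative jumps at these two points.

The proof is in Appendix D.

### D. Discussion

The Curie-Weiss rate function is singular exactly at its typical values. A fluctuation to $|m|>m_c$ is helped by a magnetized starting noise. For $|m|<m_c$, the optimal starting noise remains at zero magnetization.

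## V. Analysis of the backward dynamics for training sets with independent pixels

In this section, we evaluate Theorems 1 and 2 for the populations of [8].

### A. Effect of the training set on the typical endpoints

Suppose that $U$ is affine and finite. Then (4) maximizes an affine function under one affine constraint. This constraint is strictly feasible, since $\min R=0$ for each $\eta$ (Appendix B).

Lagrange duality therefore gives $b\in(0,\mu_T]$ such that every typical $\Gamma_{0T}$ maximizes

$$
b\,q(\gamma)-R(\gamma)\quad\text{among laws for which }S\text{ is pure noise}. \tag{17}
$$

Here $b$ is $\mu_T$ divided by one plus the multiplier. Thus $b<\mu_T$ only if $R(\Gamma_{0T})=\alpha$.

### B. Mixture of two classes

Let $P$ be a mixture of two product laws with means $\pm\kappa$, where $0\le\kappa<1$. By symmetry the two classes give the same value in (4) when $S$ is pure noise. It suffices to describe the class $+\kappa$.

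The unique maximizer of (17) has independent pixels with conditional means (10), where $\tau=\tanh b$. Its cost is

$$
\varrho(\tau)=\frac12\sum_{x=\pm1}D(f_\tau(x)\|\kappa),\qquad D(f_\tau(x)\|\kappa)=\int_0^{\operatorname{artanh}\tau}\frac{z\,dz}{\cosh^2(\operatorname{artanh}\kappa+xz)}. \tag{18}
$$

Since $\varrho$ is increasing, $\tau=\lambda^T$ if $\varrho(\lambda^T)\le\alpha$, and otherwise $\tau$ solves $\varrho(\tau)=\alpha$. The generated images have magnetization

$$
\pm\,\kappa\,\frac{1-\tau^2}{1-\kappa^2\tau^2}. \tag{19}
$$

For $\kappa>0$, such images form an exponentially small fraction of the training set. There are two regimes.

**Case $\alpha>\varrho(\lambda^T)$.** Summing the bridge over $S(T)$ gives the typical law of one pixel at times $0$ and $t$:

$$
p(\sigma,x)=\frac{(1+\kappa\sigma)(1+\lambda^t\sigma x)}4\cdot\frac{1-\kappa\ell rx}{1-\kappa^2\ell^2}. \tag{20}
$$

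The mean of $x$ is (13), and the conditional mean of $\sigma$ is $f_{\lambda^t}(x)$. By Theorem 2, the dynamics is collapsed or uncollapsed at time $t$ according as $\alpha$ is smaller or larger than

$$
R_t=\sum_{x=\pm1}\frac{1+x\,\hat m_t(\kappa)}2\,D(f_{\lambda^t}(x)\|\kappa). \tag{21}
$$

As $T\to\infty$, this tends to $h(\kappa\lambda^t)-h(\lambda^t)$, which is the threshold of [8, Eq. (45)]. For $\kappa>0$ and finite $T$, it is strictly larger. Indeed $\hat m_t<\kappa\lambda^t$, and (18) is larger for $x=-1$ than for $x=1$.

**Case $\alpha\le\varrho(\lambda^T)$.** The bias (19) no longer depends on $T$. Typical laws have $\Delta_T=0$, so the exponent (8) vanishes at $t=T$. Since $\pi_t$ is a martingale along the backward dynamics, $C_t\ge C_T$. The exponent therefore vanishes at all times.

### C. Explicit rate function of the overlap for unbiased images

For $\kappa=0$, one has $\varrho=i$ and $\Phi_T=\mu_T\tau-i(\tau)-\ln\cosh\mu_T$ for every $\eta$. Moreover

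$$
\mathcal I^{noise}+R=2\ln2-s(\Gamma_{0T})\ge i(q),
$$

with equality for independent pixels with uniform marginals. The overlap between the starting noise and the generated image therefore has rate function

$$
i(q)-\min\{\alpha,\ i(\tau)+\mu_T(q-\tau)\}. \tag{22}
$$

### D. Discussion

The two branches of (22) reflect the maximum in (5). On one branch the selected image is one of exponentially many competitors. On the other, it dominates $Z_T$ by itself.

## VI. Analysis when the population is the two-dimensional Ising model

In this section, $P$ is the nearest-neighbour ferromagnet in zero field on the two-dimensional torus, at any positive temperature.

An Ising model conditioned on its noisy version is an Ising model in site-dependent fields, as is well known [14]. In (17) these fields are independent and take the values $\pm b$, with $b>0$ for every $\alpha$. We use the Aizenman-Wehr theorem [15; 16, Chap. 7]: on $\mathbb Z^2$, at positive temperature, the ferromagnet in independent, identically distributed, bounded and non-constant random fields has almost surely a unique Gibbs state.

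**Corollary.** For every finite $T$, every $\alpha\in(0,\infty]$ and every $\varepsilon>0$, there is $c>0$ such that, almost surely for large $N$,

$$
\mathcal P^{Gene}\big(|m(S(0))|\ge\varepsilon\big)\le e^{-cN}.
$$

*Proof.* Let $\psi(z)$ be the maximum of $bq+zm(\gamma_\sigma)-R$ over the laws in (17). By Lemma 2, and the law of large numbers for the noise $S$,

$$
\psi(z)=\lim_{N\to\infty}\frac1N\,\mathbb E_S\ln\sum_\sigma P(\sigma)e^{N(bq+zm)}.
$$

By the FKG inequality, the magnetization of a pixel lies between its values at the centre of a fixed box with minus and plus boundary conditions. Let $N\to\infty$, then $z\to0$, then let the box grow. Uniqueness of the Gibbs state shows that the two one-sided derivatives of $\psi$ at $0$ coincide. They vanish because $\psi$ is even.

A typical $\Gamma$ satisfies $\psi(z)\ge\psi(0)+zm(\Gamma_0)$ for all $z$, so $m(\Gamma_0)=0$. Hence $\mathcal I$ has a positive minimum on the compact set $\{|m(\Gamma_0)|\ge\varepsilon\}$. ∎

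Below the critical temperature, typical images of the population are magnetized. The exact backward dynamics nevertheless returns unmagnetized images, even when it can only output members of the training set. At fixed $N$ it reproduces $P^{ini}$ as $T\to\infty$, so the two limits do not commute.

## VII. Conclusions

We have obtained the quenched large deviations of the whole backward-generative trajectory. The formula (6) contains the three initial conditions of [1]. It also covers colours, spatial interactions and exponentially large training sets. It gives the cloning exponent and the collapse criterion of the process started from noise.

The results concern the exact backward generator, a fixed horizon and regular values of $\alpha$. Learned generators and horizons growing with $N$ are not treated.

## Appendix A: Counting configurations with given local statistics

All estimates below hold for large $N$. Let $\gamma$ be a stationary law of two finite-alphabet fields $(x,y)$, where $x$ includes the labels. Put

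$$
s(\gamma|x)=s(\gamma)-s(\gamma_x)=\inf_\Lambda \frac{H_\gamma(y_\Lambda|x_\Lambda)}{|\Lambda|}.
$$

The infimum is over cubes, and it equals the limit by subadditivity. This function is affine and upper semicontinuous.

### 1. Conditional counting

**Lemma 1.** Let $\varepsilon>0$.

(i) There is a neighbourhood $G$ of $\gamma$ such that $\#\{y:\mathcal L(x,y)\in G\}\le e^{N(s(\gamma|x)+\varepsilon)}$ for all $x$.

(ii) For every neighbourhood $G$ of $\gamma$, there is a neighbourhood $V$ of $\gamma_x$ such that this number is at least $e^{N(s(\gamma|x)-\varepsilon)}$ whenever $\mathcal L(x)\in V$.

*Proof.* (i) Choose a cube $\Lambda$ and a convex neighbourhood $G$ on which $H(y_\Lambda|x_\Lambda)\le|\Lambda|(s(\gamma|x)+\varepsilon)$. Let $Y$ be uniform on the set being counted, and let $\bar\gamma=\mathbb E\mathcal L(x,Y)\in G$. Shearer's inequality and the concavity of entropy give

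$$
H(Y)\le\frac1{|\Lambda|}\sum_nH(Y_{n+\Lambda})\le\frac N{|\Lambda|}H_{\bar\gamma}(y_\Lambda|x_\Lambda).
$$

(ii) We may assume that $G$ is defined by the pattern frequencies in a cube of side $w_0$. Choose $w_0\ll w\ll w'$, and let $\Lambda$ have side $w$. Divide the torus into boxes of side $w'$ and a negligible remainder.

Tile each box by translates of $\Lambda$, with an independent uniform offset for each box. On each complete tile, draw $Y$ independently from $\gamma(y_\Lambda|x_\Lambda)$, using any rule for patterns of probability zero. Fix $Y$ elsewhere.

Each translate of $\Lambda$ inside a box is a tile with probability $1/|\Lambda|$. So the expected frequencies of $x$-patterns on tiles are those of $\mathcal L(x)$, up to $O(w/w')+o(1)$. For $V$ small enough, this has two consequences.

First, conditioning on the offsets gives $H(Y)\ge N(s(\gamma|x)-\varepsilon/2)$.

Second, the mean frequencies of $w_0$-patterns in $(x,Y)$ are as close as we wish to those of $\gamma$, the boundary error being $O(w_0/w+w/w')$. Their variances are $O(1/N)$, because the boxes are independent.

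Thus $\mathcal L(x,Y)\in G$ with probability tending to one. It follows that $H(Y)\le\ln\#\{y:\mathcal L(x,y)\in G\}+o(N)$. ∎

In particular, every admissible law is a limit of empirical fields.

### 2. Probabilities under the population

**Lemma 2.** Let $\gamma$ be an admissible law of $(\sigma,S)$.

(i) For $u<R(\gamma)$, there is a neighbourhood $G$ of $\gamma$ such that $P\{\sigma:\mathcal L(\sigma,S)\in G\}\le e^{-Nu}$ for all $S$.

(ii) For $u>R(\gamma)$ and every neighbourhood $G$ of $\gamma$, this probability is at least $e^{-Nu}$ whenever $\mathcal L(S)$ lies in a suitable neighbourhood of $\gamma_S$.

Taking $S$ constant gives the same statements for $I_0$.

*Proof.* Part (i) is (H1) combined with Lemma 1(i).

For (ii), take $\delta$ small and choose $G'\subset G$ so that (H2) applies on $G'$ and changing $\delta N$ pixels cannot lead from $G'$ out of $G$. Count the images in $G'$ by Lemma 1(ii), and replace each by the image $\sigma'$ of (H2). Each $\sigma'$ is used at most $e^{N\epsilon(\delta)}$ times, where $\epsilon(\delta)\to0$ as $\delta\to0$. ∎

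### 3. Proof of Proposition 1

(a) Let $R_j$ be $R$ with $U_j$ in place of $U$, and suppose $R(\gamma)=R_j(\gamma)=\alpha$. A minimizer $\nu$ of $U_j-s$ has $U_j(\nu)-s(\nu)\le\alpha$, and the inequality is strict by assumption.

There is a coupling $\gamma'$ of $\nu$ and $\gamma_S$ with $s(\gamma')-s(\gamma_S)\ge s(\nu)$. Otherwise, cover the compact set of couplings by the neighbourhoods of Lemma 1(i), and fix $S$ with $\mathcal L(S)\to\gamma_S$. This would give exponentially fewer images near $\nu$ than Lemma 1(ii) guarantees.

Thus $R_j(\gamma')<\alpha$. By convexity, $R<\alpha$ on the segment from $\gamma$ to $\gamma'$, except at $\gamma$.

(b) Let $f$ be the colour frequencies of $\gamma_\sigma$ given the label. Let $\gamma^f$ have marginal $\gamma_S$ and, given $(\xi,S)$, independent pixels $\sigma_n$ with these frequencies. Subadditivity gives

$$
R(\gamma)\ge R(\gamma^f)=U(f)-H_f(\sigma_0|\xi_0),
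$$

with equality only for $\gamma=\gamma^f$.

Suppose $R(\gamma)=\alpha$. If $\gamma\ne\gamma^f$, moving towards $\gamma^f$ lowers $R$. If $\gamma=\gamma^f$, a small change of $f$ lowers $R$, unless $\alpha$ is a local minimum value of the right-hand side. A function on a Euclidean domain has at most countably many local minimum values. ∎

## Appendix B: The partition function of the training set

The function $R$ is lower semicontinuous. By Lemma 2 and compactness, its minimum on each set $\{\gamma_S=\eta\}$ is zero. The maximum in (4) therefore exists.

Let $Z_t^{(a)}$ be $Z_t$ with the term of index $a$ removed, and let $\mathbb P$ be the law of the training set.

**Lemma 3.** Let $\alpha<\infty$ be regular, $\eta$ admissible and $\varepsilon>0$. There are $c>0$ and a neighbourhood $V$ of $\eta$ such that, for $\mathcal L(S)\in V$ and $Z=Z_t$ or $Z_t^{(a)}$,

$$
\mathbb P\big(Z(S)<e^{N(\Phi_t(\eta)-\varepsilon)}\big)\le e^{-e^{cN}},\qquad \mathbb P\big(Z(S)>e^{N(\Phi_t(\eta)+\varepsilon)}\big)\le e^{-cN}. \tag{B1}
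$$

For $\alpha=\infty$, one has $|\frac1N\ln Z_t(S)-\Phi_t(\eta)|\le\varepsilon$ on such a neighbourhood. In both cases $\Phi_t$ is continuous on admissible laws.

*Proof.* By regularity, there is $\gamma$ with $\gamma_S=\eta$, $R(\gamma)<\alpha$ and $g_t(\gamma)-R(\gamma)>\Phi_t(\eta)-\varepsilon/2$. The number of training images with $\mathcal L(\sigma^a,S)$ in a small neighbourhood of $\gamma$ is binomial. By Lemma 2(ii), its mean is at least $e^{N(\alpha-R(\gamma)-\delta)}$, with $\delta$ as small as we wish. A binomial variable of mean $M$ is below $M/2$ with probability at most $e^{-M/8}$. This gives the first bound.

For the second bound, cover $\{\gamma_S=\eta\}$ by finitely many small neighbourhoods from Lemma 2(i). For $V$ small, they contain every $\mathcal L(\sigma,S)$ with $\mathcal L(S)\in V$. A neighbourhood whose centre has $R>\alpha$ contains no training image, except with exponentially small probability. The others contribute at most $e^{N(\Phi_t(\eta)+\varepsilon/2)}$ to $\mathbb EZ$. Markov's inequality concludes.

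For $\alpha=\infty$, the same two applications of Lemma 2 bound the deterministic sum (2).

Finally, let $\eta'$ be an admissible interior point of $V$. Apply the estimates for both $\eta$ and $\eta'$ to configurations with $\mathcal L(S)\to\eta'$. This gives $|\Phi_t(\eta')-\Phi_t(\eta)|\le\varepsilon$. ∎

There are only exponentially many configurations $S$. Hence, almost surely for large $N$, the lower bound on $Z$ holds for all $S$ with $\mathcal L(S)\in V$ simultaneously. The upper bound is not uniform in $S$, and we use it only on average.

## Appendix C: Proofs of Theorems 1 and 2

Define

$$
A(\Gamma)=-\mathbb E_\Gamma\ln\prod_{t=1}^TW(S_0(t)|S_0(t-1))-s(\Gamma)+s(\Gamma_0),\qquad \Psi(\Gamma)=\max\{\Phi_T(\Gamma_T),\,g_T(\Gamma_{0T})-\alpha\}.
$$

Adding the terms of (5) gives

$$
\mathcal I=I_0(\Gamma_0)+A(\Gamma)+\Psi(\Gamma)\qquad\text{when }I_0(\Gamma_0)\le\alpha. \tag{C1}
$$

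This shows that $\mathcal I$ is lower semicontinuous.

We identify a set $G$ of laws with the event $\mathcal L(\omega)\in G$. Lemma 1 gives two estimates for the forward dynamics:

- for a small neighbourhood $G$ of $\Gamma$, $F_\sigma(G)\le e^{-N(A-\varepsilon)}$ for all $\sigma$;
- for any neighbourhood $G$, $F_\sigma(G)\ge e^{-N(A+\varepsilon)}$ when $\mathcal L(\sigma)$ is close enough to $\Gamma_0$.

By (1), the pair $(a,\omega)$ has generated probability $F_{\sigma^a}(\omega)/(KZ_T(S(T)))$. All exceptional probabilities below are summable in $N$, so the bounds hold almost surely for large $N$.

### 1. Local upper bound

A non-admissible law has a neighbourhood that is eventually never visited. Let $\Gamma$ be admissible and $G$ a small neighbourhood.

If $I_0(\Gamma_0)>\alpha$, Lemma 2(i) and a union bound show that no training image is near $\Gamma_0$. Then $\mathcal P^{Gene}(G)=0$.

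Otherwise, Markov's inequality bounds the fraction of training images near $\Gamma_0$ by $e^{-N(I_0-\varepsilon)}$. On $G$, the sum $Z_T$ is bounded below both by the uniform estimate of Lemma 3 and by its own term of index $a$. Thus $Z_T\ge e^{N(\Psi-\varepsilon)}$. The uniform estimate at time $t$ gives $\pi_t\le e^{-N(\Delta_t^+-\varepsilon)}$. Therefore

$$
\mathcal P^{Gene}(G)\le e^{-N(\mathcal I(\Gamma)-3\varepsilon)},\qquad \mathbb E^{Gene}[\pi_t1_G]\le e^{-N(\mathcal I(\Gamma)+\Delta_t^+(\Gamma)-4\varepsilon)}. \tag{C2}
$$

### 2. Local lower bound

Let $\mathcal I(\Gamma)<\infty$, and let $G$ be a small neighbourhood of $\Gamma$. Choose an open neighbourhood $V$ of $\Gamma_0$ on which the lower bound on $F_\sigma(G)$ holds, and put $p=P(\mathcal L(\sigma)\in V)$.

By regularity, $V$ contains a law $\nu$ with $I_0(\nu)<\alpha$ and $I_0(\nu)\le I_0(\Gamma_0)$. Lemma 2(ii) then shows that $Kp$ grows exponentially and that $p\ge e^{-N(I_0(\Gamma_0)+\varepsilon)}$. So at least $Kp/2$ training images lie in $V$.

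Call $(a,\omega)$ *bad* if $Z_v^{(a)}(S(v))>e^{N(\Phi_v(\Gamma_v)+\varepsilon)}$ for $v=t$ or $v=T$. Define

$$
X=\frac1K\sum_{a:\,\mathcal L(\sigma^a)\in V}F_{\sigma^a}(\text{bad}\mid G).
$$

The sums $Z_v^{(a)}$ are independent of $\sigma^a$, so (B1) gives $\mathbb EX\le2pe^{-cN}$. Hence $X\le p/4$ for large $N$, and the remaining pairs carry weight at least $p/4$.

For these pairs, $Z_T\le e^{N(\Psi+2\varepsilon)}$ and

$$
\pi_t=\big(1+KZ_t^{(a)}e^{-Ng_t}\big)^{-1}\ge e^{-N(\Delta_t^++3\varepsilon)}.
$$

It follows that

$$
\mathcal P^{Gene}(G)\ge e^{-N(\mathcal I(\Gamma)+5\varepsilon)},\qquad \mathbb E^{Gene}[\pi_t1_G]\ge e^{-N(\mathcal I(\Gamma)+\Delta_t^+(\Gamma)+8\varepsilon)}. \tag{C3}
$$

For $\alpha=\infty$, the bounds on $\mathcal P^{Gene}(G)$ follow directly from Lemma 2 and the deterministic part of Lemma 3. If $I_0(\Gamma_0)=\infty$, the exponent in the upper bound can be taken arbitrarily large.

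Apply (C2) on a sequence of finite covers with diameters and $\varepsilon$ tending to zero. Apply (C3) on a countable base of open sets. Only countably many almost sure events are involved. Compactness and lower semicontinuity give Theorem 1 and formula (8).

### 3. An inequality at intermediate times

We claim that, for $\alpha<\infty$ and admissible $\Gamma$,

$$
\mathcal I(\Gamma)\ge R(\Gamma_{0t})-\alpha+\Delta_t(\Gamma). \tag{C4}
$$

Let $\mathcal W$ be the product of the matrices $W$ over the pixels. Define

$$
\widetilde B(S,S')=P_*(S)\,Z_t^{(1)}(S)\,\frac{\mathcal W^{T-t}(S'|S)}{Z_T^{(1)}(S')}.
$$

Its sum over $S$ is $P_*(S')$. It is thus a probability law, and it is independent of $\sigma^1$. Since $Z_T\ge Z_T^{(1)}$,

$$
\mathcal P^{Gene}\big(a=1,\,S(t)=S,\,S(T)=S'\big)\le\frac{e^{Ng_t(\sigma^1,S)}}{KZ_t^{(1)}(S)}\,\widetilde B(S,S').
$$

Let $G$ restrict the marginal at times $(0,t)$ to a small neighbourhood of $\Gamma_{0t}$, and let $u<R(\Gamma_{0t})$. Average over $\sigma^1$ using Lemma 2(i), use the lower bound of Lemma 3, and multiply by $K$ by symmetry. Since $g_t$ is bounded,

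$$
\mathbb E\,\mathcal P^{Gene}(G)\le e^{-N(u-g_t(\Gamma_{0t})+\Phi_t(\Gamma_t)-2\varepsilon)}+e^{O(N)}e^{-e^{cN}}.
$$

Markov's inequality and comparison with (C3) give (C4).

### 4. The collapse criterion

Suppose $R(\Gamma_{0t})<\alpha$ for every typical $\Gamma$. Then $\Gamma_{0t}$ is allowed in (4), so $\Delta_t\ge\alpha-R(\Gamma_{0t})>0$. By compactness, the minimum in (8) is positive.

Suppose instead $R(\Gamma_{0t})>\alpha$ for every typical $\Gamma$. Fix such a $\Gamma$. By (C4), $\Delta_t(\Gamma)=-4\delta$ with $\delta>0$. Let $c$ be the constant of Lemma 3 at time $t$ for the tolerance $\delta$. Then choose $G$ so small that the estimates leading to (C2) hold with $\varepsilon<c/6$.

Consider the pairs in $G$ with $Z_t^{(a)}(S(t))>e^{N(\Phi_t(\Gamma_t)+\delta)}$. Bound $1/Z_T$ by $e^{-N(\Psi-\varepsilon)}$, and use the independence of $Z_t^{(a)}$ and $\sigma^a$. The generated probability of these pairs is at most a variable of mean

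$$
e^{-N(\mathcal I(\Gamma)-3\varepsilon+c)}\le e^{-cN/2}.
$$

For the other pairs in $G$, one has $1-\pi_t\le KZ_t^{(a)}e^{-Ng_t}\le e^{-2\delta N}$.

Finitely many such open sets $G$ cover the typical laws. Their complement has exponentially small probability by Theorem 1. Hence $1-C_t$ is exponentially small. ∎

## Appendix D: Proof of Proposition 2

### 1. The formula for $J_t$

Write $\varphi=\varphi_{m_F,\ell}$ and $G_m(y)=I^{[m]}_{T-t}(y)+\varphi(y)$, so that $J_t(m)=\min_yG_m(y)$. Insert (9) and exchange the two minimizations.

The minimum over $y$ is the exponential rate of the forward average of $\prod_n(1+\kappa\ell S_n(T))^{-1}$, given $S(t)$. For one pixel,

$$
\mathbb E\Big[\frac1{1+\kappa\ell S_n(T)}\,\Big|\,S_n(t)=x\Big]=\frac{1-\kappa\ell rx}{1-\kappa^2\ell^2}.
$$

This gives (14), and its stationarity equation is (15).

### 2. Uniqueness for $\ell^2<1/2$

Put $k=\operatorname{artanh}\kappa$ and $c_\pm=\cosh(k\pm\mu_T)$. Up to a constant, the bracket in (9) is

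$$
-km_F+\sum_\pm\frac{1\pm y}2\ln c_\pm,
$$

which is strictly convex in $k$. Its second derivative in $k$ is at least $\sqrt{1-y^2}/(c_+c_-)$, by the arithmetic-geometric mean inequality. Its mixed derivative is $\sinh(2\mu_T)/(2c_+c_-)$. Since $c_+c_-\ge\cosh^2\mu_T$,

$$
\varphi''(y)\ge-\frac{\sinh^2\mu_T}{\sqrt{1-y^2}}\ge-\frac{\ell^2}{(1-\ell^2)(1-y^2)}.
$$

The second derivative of $I^{[m]}_{T-t}$ is the inverse of the average variance of independent spins whose average mean is $y$. It is therefore at least $1/(1-y^2)$. Hence $G_m''>0$ when $\ell^2<1/2$.

A root of (15), together with its optimal $y$, is a stationary point in both variables. So $y$ is the unique stationary point of $G_m$, and it determines $\kappa$ uniquely.

### 3. The Curie-Weiss ensemble

For $a,y\ge0$, one has $\varphi_{a,\ell}(-y)\le\varphi_{a,\ell}(y)$. To see this, let $\kappa$ be optimal for $y$ and use $|\kappa|$ in (9) for $-y$.

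For the mixture of $\pm m_F$, it follows that $\Phi_T=\varphi(|y|)$ and that the forward rate function is $I_t^{[m_F]}(|m|)$. It also follows that $I^{[m]}_{T-t}(y)\le I^{[m]}_{T-t}(-y)$ for $m,y\ge0$. For $m\ge0$, the generated rate function is thus

$$
I_t^{[m_F]}(m)+\min_{y\ge0}G_m(y).
$$

Differentiating (9) gives

$$
G_m'(0)=\operatorname{artanh}\big(\ell\,\kappa(m_F,\ell)\big)-\operatorname{artanh}\big(r\,\kappa(m,r)\big).
$$

This has a strictly negative derivative in $m$. It vanishes when $\kappa(m,r)=\lambda^t\kappa(m_F,\ell)$, which by (11) means $m=m_c$. By convexity, the constrained minimum is at $y=0$ for $m\le m_c$, and it is the unconstrained minimum for $m\ge m_c$. This proves (16).

The typical law in the sector $+m_F$ has the one-pixel marginal (20) with $\kappa=\kappa(m_F,\ell)$. Its magnetization at time $t$ is $m_c$, so (16) vanishes there. Finally,

$$
G_m(0)-\min_yG_m(y)=\frac{G_m'(0)^2}{2G_m''(0)}+O(|m-m_c|^3).
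$$

The leading term is a strictly positive multiple of $(m-m_c)^2$. The second derivative of (16) therefore jumps at $m_c$, and by symmetry at $-m_c$. ∎
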